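# Shadows of Exact Rotating Black Holes in Bumblebee Gravity: What EHT Observations Can Constrain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event Horizon Telescope (EHT) bounds on the Lorentz-symmetry-breaking parameter $\ell$ of bumblebee gravity have been derived from a Newman–Janis metric whose shadow area grows like $1+\ell$. We study instead an exact rotating solution whose metric is regular on the axis and at the horizon. No Carter constant is available, so we compute the inclination-averaged shadow area $\bar A$ as a phase-space flux. For spin $|a|\le M/2$ and every $\ell>-1$, we prove that $\bar A$ differs from its Kerr value by an amount between $-10\pi a^4/M^2$ and $\pi a^4/M^2$. The fourth power is optimal, since the difference is $\pi a^4\ell/[3M^2(5+4\ell)]$ at leading order. An explicit upper bound holds up to $|a|=\sqrt3M/2$. We also obtain the silhouette at every inclination, to second order in $a$ and exactly in $\ell$. At this order, for $|a|\le M/2$, the measured shadow sizes of M87\* and Sgr A\* exclude no value of $\ell$.

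## I. Introduction

Lorentz symmetry underlies both general relativity and the Standard Model, but several approaches to quantum gravity allow it to break spontaneously. Bumblebee gravity models this with a vector field that acquires a vacuum expectation value [1]. Its best known black hole is the static solution of Casana *et al.* [2], in which $g_{rr}$ is multiplied by $1+\ell$. The shadow of that solution has radius $3\sqrt3M$ for all $\ell$ [3]. Any test of $\ell$ by shadow size must therefore come from rotation.

Ding *et al.* [4] proposed a Kerr-like metric, which was compared with M87\* in Ref. [5] but does not solve the field equations [6]. Islam, Ghosh and Maharaj [7] built a second metric with the Newman–Janis algorithm, which does not impose those equations. They found a shadow area scaling roughly as $1+\ell$, and confined $\ell$ to intervals of width $0.1$–$0.2$ using M87\* and Sgr A\*.

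Exact rotating solutions follow from a disformal map found by Poulis and Soares [8] and extended by Ovcharenko [9]. Guo and Fan [10] showed that the separable spacelike solutions obtained in this way are singular on the axis. Shadows of one such metric have been ray traced [11–13], and Ou *et al.* [12] observed that its critical curve barely depends on $\ell$. We know of no analytic shadow beyond first order in spin for an exact Kerr-type solution of this model, and of no bound valid at large $\ell$.

This paper supplies both. We apply the map of Ref. [8] with a non-separable field that avoids the singular axis. Let $\bar A$ be the shadow area averaged over viewing directions, and $\bar A_K$ its value for Kerr with the same $M$ and $a$. Our main result is

$$-\frac{10\pi a^4}{M^2}\le \bar A-\bar A_K\le\frac{\pi a^4}{M^2}\qquad\text{for all }\ell>-1,\quad |a|\le \frac M2 . \tag{1}$$

For all $\ell>-1$ and $|a|\le\sqrt3M/2$ we also prove

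$$\bar A\le \bar A_K\sqrt{1+\epsilon^2\max(\ell,0)}, \tag{2}$$

with an explicit $\epsilon^2\le1/27$ of order $a^4$. Neither inequality involves an expansion. At fixed $\ell$ and small spin,

$$\bar A-\bar A_K=\frac{\pi a^4}{3M^2}\,\frac{\ell}{5+4\ell}+O(a^6). \tag{3}$$

Bounding a reaction rate by the flux through a dividing surface is an idea from transition state theory [14]. The new ingredient here is a radial equation that does not contain $\ell$, which lets us bound the flux from both sides uniformly.

Section II describes the spacetime. Section III proves Eqs. (1)–(3) and derives the silhouette. Section IV treats parameter estimation, Sec. V the EHT data, and Sec. VI concludes. From here on, Newton's constant, the speed of light and $M$ are set to one, and $a\ge0$.

## II. Black Holes in Bumblebee Gravity

The action is

$$\int d^4x\sqrt{-g}\left[\frac{R+\varrho B^\mu B^\nu R_{\mu\nu}}{16\pi}-\frac14B_{\mu\nu}B^{\mu\nu}-V\right]. \tag{4}$$

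The potential and its derivative vanish at $B^\mu B_\mu=b^2$, and $\ell=\varrho b^2$. We use the following result [8]. If $\tilde g$ is Ricci flat, $\tilde g^{\mu\nu}\partial_\mu S\,\partial_\nu S=1$ and $\ell>-1$, then

$$g=\tilde g+\ell\,dS^2,\qquad B=b\sqrt{1+\ell}\,dS \tag{5}$$

solves both the metric and the vector field equations. Light follows the null geodesics of $g$.

Take $\tilde g$ to be Kerr, with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2r+a^2$, $\sigma=\sqrt{1-a^2}$ and $r_+=1+\sigma$. Put $r=1+\sigma\cosh x$, so that $dr=\sqrt\Delta\,dx$ and the horizon is $x=0$. For $S=S(x,\theta)$ the $(t,\phi)$ block of Kerr is unchanged. The remaining block is

$$h+\ell\,dS^2,\qquad h=\Sigma\,(dx^2+d\theta^2),\qquad S_x^2+S_\theta^2=\Sigma, \tag{6}$$

where subscripts denote partial derivatives.

Regularity selects $S$. If $S$ is $C^1$ up to $x=0$, the surface gravity is that of Kerr multiplied by $[1-\ell S_x^2/((1+\ell)\Sigma)]^{1/2}$. It must be constant, and a regular axis requires $S_\theta=0$ at the poles. For $\ell\ne0$ this forces $S_\theta=0$ on the whole horizon. Up to a sign and a constant, $S$ is therefore the $h$-distance from the horizon. At $a=0$ this gives the solution of Ref. [2].

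To see that this distance is smooth, extend $h$ to the complete cylinder $x\in\mathbb R$, $\theta\in\mathbb R/2\pi\mathbb Z$. Its Gaussian curvature is $-r(r^2-3a^2\cos^2\theta)/\Sigma^3$. This is nonpositive when $a\le\sqrt3/2$, **which we assume from now on**. The circle $x=0$ is a closed geodesic, so by the Cartan–Hadamard theorem its normal geodesics foliate the cylinder. Labelling them by their initial angle $\chi$, we have

$$h+\ell\,dS^2=(1+\ell)\,dS^2+G^2d\chi^2,\qquad k\equiv G_S/G\ge0\quad(S\ge0). \tag{7}$$

The function $S$ is analytic and even about both poles, so the exterior axis is regular. It is also odd in $x$. Hence $g_{xx}$ and $g_{\theta\theta}$ are even, $g_{x\theta}$ is odd, and $g_{xx}=(1+\ell)\Sigma$ at $x=0$. Kruskal coordinates, with the Kerr surface gravity divided by $\sqrt{1+\ell}$, then extend the metric through the horizon.

This agrees with Ref. [10]. The singular axes found there belong to solutions with separation constant $q^2\ge0$ and to their envelopes, whereas here $q^2=-a^2\cos^2\chi$. The field $B$ is not smooth at the bifurcation surface, as Ref. [10] requires and as already happens at $a=0$. This does not affect exterior light rays.

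We need some estimates on $S$. Let a prime denote $d/d\tau$ along a normal geodesic, where $d\tau=dS/\Sigma$ and $\tau=0$ at the horizon. Then $x'=S_x$, $\theta'=S_\theta$ and $\theta''=-a^2\sin\theta\cos\theta$. Integrating once gives

$$S_\theta^2=a^2(\sin^2\chi-\sin^2\theta),\qquad S_x^2=r^2+a^2\cos^2\chi .$$

In particular $r\le S_x\le\sqrt\Sigma$, so

$$a\tau\le a\int_0^x\frac{dx}{r}=\operatorname{arsinh}\frac{a\sqrt\Delta}{\sigma r}\le\operatorname{artanh}a<\frac\pi2 . \tag{8}$$

The inequality $|(\sin\theta)'|\le a(\sin^2\chi-\sin^2\theta)^{1/2}$ gives $\sin\theta\ge\sin\chi\cos a\tau$. Each geodesic thus drifts toward the nearer pole without crossing it. It follows that $S_\theta\sin\theta\cos\theta\le0$ and

$$|S_\theta|\le\tfrac12a^2\tau,\qquad |S_\theta|\le a^2\tau|\cos\theta|,\qquad |S_\theta|\le\mu\sin\theta,\qquad \mu\equiv a\tan a\tau . \tag{9}$$

Since $\Delta\le r(r-r_+)$, we have $\sqrt\Delta/r^2\le2/(3\sqrt3\,r_+)$. Let $S_e(x)=\int_0^x r\,dx$ be the equatorial value of $S$. Equations (8) and (9), with $0\le S_x-r\le a^2/2r$, yield

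$$|S_\theta|\le\epsilon r,\qquad 0\le S-S_e\le\epsilon r,\qquad \epsilon\equiv\frac{a^2}{3\sqrt3\,\sigma r_+}\le\frac1{3\sqrt3}. \tag{10}$$

Finally, put $J=G/\sqrt\Sigma$ and $m=J'/J$, so that $m=0$ at the horizon. The Jacobi equation for $G$ becomes $J''=QJ$, with $Q=\tfrac12\Sigma_{nn}-\tfrac34\Sigma_n^2/\Sigma$. Here $n$ is the Euclidean unit normal to the geodesic in the $(x,\theta)$ plane. Explicitly,

$$Q=\frac{S_\theta^2\,[\Delta+r(r-1)]-a^2S_x^2\cos2\theta}{\Sigma}-\frac{3\,(r\sqrt\Delta\,S_\theta+a^2S_x\sin\theta\cos\theta)^2}{\Sigma^2}. \tag{11}$$

Both $Q$ and $\tau$ are bounded, so $J$ and $J'$ are bounded. Also $G$ is convex and strictly increasing in $S$, so $J$ is bounded away from zero. Hence $m$ is bounded on the exterior.

## III. Black Hole Shadow

A photon of unit energy and axial angular momentum $\xi$ obeys

$$\frac{p_S^2}{1+\ell}=Z\equiv W-\frac{p_\chi^2}{G^2},\qquad W=\frac{u^2-v^2}{\Sigma}, \tag{12}$$

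$$u=\frac{r^2+a^2-a\xi}{\sqrt\Delta},\qquad v=\frac{\xi}{\sin\theta}-a\sin\theta .$$

By Hamilton's equations, the contributions of $\chi$ and $p_\chi$ to the rate of change of $Z$ cancel. Wherever $p_S\neq0$, therefore,

$$\frac{dZ}{dS}=f-2kZ,\qquad f\equiv W_S+2kW . \tag{13}$$

The functions $f$ and $k$ do not contain $\ell$. That parameter only determines how far the ray moves sideways as $S$ changes. Using $\Sigma k=m+(\ln\sqrt\Sigma)'$ and $v_\theta=-(v+2a\sin\theta)\cot\theta$, we find

$$\tfrac12\Sigma^2f=uu_xS_x+S_\theta\cot\theta\,(v^2+2av\sin\theta)+m\,(u^2-v^2). \tag{14}$$

The equatorial plane is totally geodesic, and its metric is that of Kerr with $g_{rr}$ multiplied by $1+\ell$. Its light rings and critical impact parameters are thus exactly those of Kerr [15]:

$$\xi_\pm=-a\pm6\cos\left(\frac\pi6\pm\beta\right),\qquad \beta=\tfrac13\arcsin a,\qquad \xi_+-\xi_-=6\sqrt3\cos\beta . \tag{15}$$

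For $\xi\notin[\xi_-,\xi_+]$, $W$ is negative on a whole circle $r=\mathrm{const}$, and no ray is captured for any $\ell$. For $\xi\in[\xi_-,\xi_+]$, $u$ is positive and has a single minimum. We write this minimum as $\sqrt{K_0(\xi)}$ and its location as $x_0(\xi)$. It is the position of the corresponding spherical photon orbit of Kerr.

### A. Mean shadow area

In the allowed region $W\ge0$, Eq. (14) gives $f=2/r+O(r^{-2})$ at large $r$, while $k=1/r+O(r^{-2})$. Distant level surfaces of $S$ are therefore crossed only once by an outgoing ray. By Eq. (13), $Z\to1$, so such a ray becomes radial.

On a distant level surface, let $N(\xi)$ be the area in the $(\chi,p_\chi)$ plane occupied by ingoing rays that reach the horizon. The reduced equations are invariant under reversal of $(p_S,p_\chi)$, so these rays correspond to the shadow. The element of surface area times the element of solid angle on the observer's sky tends to $d\chi\,d\phi\,dp_\chi\,d\xi$. If $A(\theta_o)$ is the shadow area at inclination $\theta_o$, then

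$$\bar A\equiv\frac12\int_0^\pi A(\theta_o)\sin\theta_o\,d\theta_o=\frac12\int_{\xi_-}^{\xi_+}N(\xi)\,d\xi . \tag{16}$$

For Kerr, separability gives $N=\mathcal N(K_0,\xi)$, where

$$\mathcal N(K,\xi)=2\int_0^\pi(K-v^2)_+^{1/2}\,d\theta \tag{17}$$

and the subscript $+$ denotes the positive part.

Let $\Gamma$ be a curve separating the horizon from infinity, with line element $dl$ in the metric (7). Every captured ray crosses $\Gamma$, and the map to its first crossing is injective and preserves area. The momentum tangent to $\Gamma$ is at most $\sqrt W$ in magnitude. Hence

$$N\le2\int_\Gamma W_+^{1/2}\,dl . \tag{18}$$

On the circle $x=x_0$, Eq. (10) gives $dl^2=(\Sigma+\ell S_\theta^2)\,d\theta^2\le\Sigma\,[1+\epsilon^2\max(\ell,0)]\,d\theta^2$. Inserting this in Eqs. (18) and (16) proves Eq. (2).

Thus a negative $\ell$ never enlarges the mean shadow. A positive $\ell$ enlarges it by a fraction of at most $\ell/54$.

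### B. Bounds independent of $\ell$

We now prove Eq. (1), so let $0<a\le1/2$. The idea is that $f$ has a definite sign outside a slab of thickness $O(a^2)$. Crossing that slab can lower $Z$ by only $O(a^4)$, whatever sideways path the ray takes.

In this subsection we replace $\epsilon$ by its upper bound, and set

$$\epsilon=0.12\,a^2\le0.03,\qquad \eta=0.3\,a^2\le0.075,\qquad w=\tfrac43\eta\le0.1 .$$

*The radial force.* By Eq. (8), $a\tau\le\operatorname{arsinh}(1/\sqrt3)$. On this interval $\tan a\tau\le1.061\sinh a\tau$, so

$$\mu^2\le\tfrac38a^2,\qquad \mu/r\le0.253\,a^2 .$$

We also have $S_x^2/\Sigma\ge1-\epsilon^2>0.99$. The two terms inside the square in Eq. (11) have opposite signs. With Eq. (9), this gives

$$Q\ge-a^2+\left[1.98\,a^2-3\max(\mu^2,a^4/r^2)\right]\sin^2\theta\ge-a^2,$$

$$Q\le a^2+2a^2(a^2\tau^2-0.99)\cos^2\theta\le a^2 .$$

Comparison in the Riccati equation $m'=Q-m^2$ then yields $|m|\le\mu$.

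In the allowed region $|v|\le u$, so the last two terms of Eq. (14) are together at most $\mu u^2(1+a/u)$ in magnitude. The identity $u\sqrt\Delta+av\sin\theta=\Sigma$ gives $a/u\le a(\sqrt\Delta+a)/r^2\le0.175$. Since $0.253\times1.175<0.3$,

$$f=\frac{2u^2S_x}{\Sigma^2}\,(L+E),\qquad L\equiv\frac{u_x}{u},\qquad |E|\le\eta . \tag{19}$$

*The slab.* Differentiating $L=2r/u-\coth x$ gives

$$L_x=1-\frac1r+\frac{\sigma^2}{\Delta}-\frac{r-a^2}{r\sqrt\Delta}\,L-L^2 . \tag{20}$$

Suppose $|L|\le0.075$. The last two terms are then at least $-0.05/\Delta-0.034$. Moreover $\sigma^2-0.05\ge0.7$, and $1/r-0.7/\Delta\le1/5$ because $\Delta\le r(r-r_+)$ and $(5-r)(r-r_+)<3.5$. Therefore

$$L_x\ge\tfrac34\quad\text{whenever }|L|\le0.075 .$$

So $L$ crosses this band exactly once. In particular $L<-\eta$ for $x<x_0-w$, and $L>\eta$ for $x>x_0+w$.

We also need an upper bound near $x_0$. The radius $r(x_0)$ is at least that of the prograde light ring, which exceeds $2.34$. For $|x-x_0|\le\epsilon/2$ we then have $\cosh x\ge1.3$, and Eq. (20) gives $L_x\le3$. Thus $|L|\le3|x-x_0|\le\eta$ on this interval.

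Label the level curves of $S$ by $y$, where $S=S_e(y)$. Then $dS=r(y)\,dy$, and by Eq. (10) we have $y-\epsilon\le x\le y$ on each curve. Let $\Gamma_0$ be the level curve $y_0=x_0+\epsilon/2$, and put $r_*=r(y_0)$ and $d=|y-y_0|$. The bounds on $L$ show that $L+E\le\Phi(d)$ for $y\le y_0$, and $L+E\ge-\Phi(d)$ for $y\ge y_0$, where

$$\Phi(d)=\begin{cases}\eta+3(\epsilon/2-d),& d\le\epsilon/2,\\[2pt] \left[\eta-\tfrac34(d-\epsilon/2)\right]_+,& d\ge\epsilon/2.\end{cases}$$

This function vanishes for $d\ge w+\epsilon/2$, and its integral is

$$I=\tfrac12\eta\epsilon+\tfrac38\epsilon^2+\tfrac23\eta^2=0.0834\,a^4 .$$

*Rays that cross the slab.* Follow a ray away from $\Gamma_0$ in either direction. The term $f$ in Eq. (13) can lower $Z$ only at points with $|L|\le\eta$ and $|x-x_0|\le w$. At such points $u^2\le K_0e^{2\eta w}\le K_0e^{0.015}$, and

$$|f|\,dS\le\frac{2u^2\,r(y)}{r^3}\,\Phi\,dy .$$

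Because $d\ln r/dx<1$, we have $r(y)\le re^\epsilon$.

In the inward direction, the term $-2kZ$ only raises $Z$. At the points just described $r\ge r_*e^{-w-\epsilon/2}$, so $r(y)/r^3\le e^{0.26}/r_*^2$.

In the outward direction $r\ge r_*e^{-\epsilon}$, so $r(y)/r^3\le e^{0.09}/r_*^2$. Here we must also include the integrating factor $\exp(2\int k\,dS)$. From $\Sigma k=m+(\ln\sqrt\Sigma)'$,

$$kr\le\frac\mu r+\frac{\sqrt\Delta}{r}+\frac{\epsilon a^2}{2r^2}\le1.07 .$$

Over $d\le w+\epsilon/2$ the integrating factor is therefore at most $e^{0.26}$.

Combining these bounds, $Z$ stays positive in both directions provided that on $\Gamma_0$

$$Z>Z_0\equiv2e^{0.365}K_0I/r_*^2 .$$

Such a ray has no turning point in $S$, and it runs from infinity to the horizon. Distinct initial data on $\Gamma_0$ give distinct rays.

On $\Gamma_0$ we have $\Sigma\le1.046\,r_*^2$, so $\Sigma Z_0\le0.26\,a^4K_0$. Also $u^2\ge K_0$ and $G\,d\chi\ge\sqrt\Sigma\,d\theta$. Consequently

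$$N\ge2\int_{\Gamma_0}(W-Z_0)_+^{1/2}\,G\,d\chi\ge\mathcal N\big((1-0.26\,a^4)K_0,\xi\big). \tag{21}$$

For the upper bound, apply Eq. (18) to $\Gamma_0$, whose line element does not contain $\ell$. On this curve $|dx/d\theta|=|S_\theta|/S_x\le\epsilon$ and $u^2\le K_0e^{3\epsilon^2/4}$. Hence

$$N\le\mathcal N\big((1+\epsilon^2)e^{3\epsilon^2/4}K_0,\xi\big)\le\mathcal N\big((1+0.026\,a^4)K_0,\xi\big). \tag{22}$$

*Conversion to areas.* Put $c=\cos\theta$ and $P=K+2a(\xi-a)$. When $P>0$ and the allowed interval $|c|<c_+$ is nonempty,

$$(K-v^2)\sin^2\theta=(c_+^2-c^2)\,(P+a^2c_+^2+a^2c^2).$$

It follows that $0\le\partial_K\mathcal N\le\pi/\sqrt P$.

Equatorial rays are captured for $\xi\in(\xi_-,\xi_+)$, so $|\xi-a|\le\sqrt{K_0}$. Furthermore $K_0$ decreases with $\xi$ and equals $(\xi_\pm-a)^2$ at the endpoints, so $3.59\le\sqrt{K_0}\le6.64$. For all $K$ between the values in Eqs. (21) and (22), we thus have

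$$K_0\,\partial_K\mathcal N\le\frac{\pi K_0}{(0.98K_0-\sqrt{K_0})^{1/2}}\le7.3\,\pi .$$

By Eqs. (15) and (16), a fractional change $\nu$ in $K_0$ changes $\bar A$ by at most $3\sqrt3\times7.3\,\pi\nu<38\pi\nu$. Taking $\nu=0.26\,a^4$ and $\nu=0.026\,a^4$ proves Eq. (1).

At $a=1/2$, the change in the mean area therefore lies between $-2.4\%$ and $+0.24\%$ of the Schwarzschild area, over the entire range $-1<\ell<\infty$.

### C. Shadow silhouette

We now fix $\ell$ and expand in $a$. At $a=0$ the photon sphere is normally hyperbolic to every order. It therefore persists for small $a$, together with its stable and unstable manifolds, with any prescribed finite smoothness in $a$ [16]. These manifolds separate captured from escaping rays and form the edge of the shadow.

Section II gives $S_\theta=-a^2\sqrt{1-2/r}\,\sin\theta\cos\theta+O(a^4)$. The Hamiltonian $\mathcal H=\tfrac12\Sigma g^{\mu\nu}p_\mu p_\nu$ is then

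$$\mathcal H=\frac12\left[\frac{p_x^2}{1+\ell}+K-u^2\right]+\frac{\ell a^2}{1+\ell}\,\frac{\sqrt{1-2/r}}{r}\,\sin\theta\cos\theta\;p_xp_\theta+O(a^4), \tag{23}$$

where $K=p_\theta^2+v^2$. With $z=1/r$ as independent variable, the ray equations are smooth at $z=0$. The expansion thus holds all the way to the observer.

In the observer's orthonormal frame adapted to $S$, the celestial coordinates are $X=-\xi/\sin\theta_o$ and $Y=\lim r\,p_\chi/G=p_\theta-\sqrt{1+\ell}\,S_\theta$. The last term is a translation, which we drop. Then $K=(X+a\sin\theta_o)^2+Y^2$.

The bracket in Eq. (23) conserves $K$ and has the Kerr critical value $K_0(\xi)$. By itself it gives the Kerr shadow. To this order that shadow is an ellipse, with semi-axes $3\sqrt3(1-a^2/18)$ along $X$ and $3\sqrt3(1-a^2\cos^2\theta_o/18)$ along $Y$ [17].

On the perturbed trapped set, $p_x$ and $x-x_0$ are $O(a^2)$, so $\mathcal H=0$ gives $K=K_0+O(a^4)$. The $O(a^2)$ correction to the edge is therefore the drift of $K$ along the unperturbed critical ray.

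That ray moves on a great circle with $K=27$. Let $\psi$ be the angle it has still to sweep before reaching the observer, and write $p_\theta=3\sqrt3\sin\alpha$ at the observer. Then

$$\cos\theta=\cos\theta_o\cos\psi+\sin\theta_o\sin\alpha\sin\psi,\qquad \{K,\sin\theta\cos\theta\,p_\theta\}=27\,\frac{d^2\cos^2\theta}{d\psi^2}.$$

Along the ray $\dot x=p_x/(1+\ell)$ and $\sqrt{1-2/r}\,dx/r=-dz$. Hence $K-K_0=27\ell a^2\int_0^{1/3}(d^2\cos^2\theta/d\psi^2)\,dz$ at the observer. The edge is displaced radially by

$$\delta\sqrt K=-3\sqrt3\,\ell a^2\left[(\cos^2\theta_o-\sin^2\theta_o\sin^2\alpha)\,F+\sin2\theta_o\sin\alpha\,\tilde F\right], \tag{24}$$

where $F+i\tilde F=\int_0^{1/3}e^{2i\psi}\,dz$. The $\tilde F$ term is another translation.

To evaluate $F$, note that $\psi=\sqrt{1+\ell}\,\vartheta$, where $\vartheta$ is the angle along the critical Schwarzschild ray. That ray satisfies $z_\vartheta^2=\tfrac1{27}-z^2+2z^3$ with $z(0)=0$, and so

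$$z=\frac13-\frac{2q_0e^{-\vartheta}}{(1+q_0e^{-\vartheta})^2},\qquad q_0=2-\sqrt3 .$$

Expanding in $q_0e^{-\vartheta}$ and integrating term by term, we obtain

$$F(\ell)=2\sum_{n=1}^\infty\frac{(-1)^{n-1}n^3(2-\sqrt3)^n}{n^2+4(1+\ell)} . \tag{25}$$

For example, $F(0)\simeq0.0194$. Write $C(\ell)=\ell F(\ell)$. Up to $O(a^3)$, the silhouette is an ellipse with semi-axes

$$R_X=3\sqrt3\left[1-\frac{a^2}{18}-a^2C\cos^2\theta_o\right],\qquad R_Y=3\sqrt3\left[1-\frac{a^2\cos^2\theta_o}{18}-a^2C\cos2\theta_o\right]. \tag{26}$$

The coefficient $C$ is bounded. The integral defining $F$ gives $|F|\le1/3$. For a sharper estimate, use $z_{\vartheta\vartheta}(0)=0$ and $z_{\vartheta\vartheta\vartheta\vartheta}=T(z)\equiv\tfrac29+z-15z^2+30z^3$. Four integrations by parts give

$$16(1+\ell)^2F=\frac29+\int_0^{1/3}\cos2\psi\;\frac{dT}{dz}\,dz .$$

The total variation of $T$ on $[0,1/3]$ is less than $0.3$. Therefore

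$$|C|\le\min\left\{\frac{|\ell|}{3},\ \frac{|\ell|}{30(1+\ell)^2}\right\}. \tag{27}$$

In particular $|C|\le1/120$ for $\ell\ge0$, and $|C|<1/3$ for every $\ell>-1$.

It remains to derive Eq. (3). At fixed $\xi$ the trapped set is a periodic orbit whose stable manifold bounds the captured rays. By Stokes' theorem, $N(\xi)$ equals the action of this orbit [14]. That action is the stationary value of

$$\frac12\oint\left[\dot x^2+\dot\theta^2+\ell\,\dot S^2/\Sigma+u^2-v^2\right]ds,$$

where $s$ is the time of the Hamiltonian $\mathcal H$.

Put $x=x_0+\delta x$, with $\delta x=O(a^2)$. To leading order, Eq. (20) gives $u^2=K_0(1+\delta x^2)$. Also $\dot S/\sqrt\Sigma=d(\delta x+\zeta)/ds$, with $\zeta=a^2\cos^2\theta/(6\sqrt3)$. Measure $\psi=3\sqrt3\,s$ from a turning point in $\theta$. Then

$$\zeta=\zeta_1\cos2\psi+\mathrm{const},\qquad \zeta_1=\frac{a^2(1-\xi^2/27)}{12\sqrt3}.$$

The excess over the Kerr action is the stationary value of

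$$\frac{3\sqrt3}{2}\int_0^{2\pi}\left[\delta x_\psi^2+\delta x^2+\ell\,(\delta x_\psi+\zeta_\psi)^2\right]d\psi .$$

It is attained at $\delta x=-4\ell\zeta_1\cos2\psi/(5+4\ell)$ and equals $30\sqrt3\,\pi\zeta_1^2\,\ell/(5+4\ell)$. Integration over $|\xi|\le3\sqrt3$ in Eq. (16) gives Eq. (3). The error is $O(a^6)$ because $\bar A$ is even in $a$.

The power $a^4$ in Eq. (1) is thus optimal. The leading coefficient increases with $\ell$, from $-\pi/3$ to $\pi/12$.

## IV. Parameter Estimation of Black Holes

Following Kumar and Ghosh [18], we describe the shadow by its area $A$ and its oblateness $D$, the ratio of width to height. Both are even in $a$, so Eq. (26) gives

$$\frac{A}{27\pi}=1-\frac{a^2}{18}(1+\cos^2\theta_o)-a^2C\,(3\cos^2\theta_o-1)+O(a^4), \tag{28}$$

$$D=1-a^2\left(\frac1{18}+C\right)\sin^2\theta_o+O(a^4). \tag{29}$$

The $C$ term in Eq. (28) averages to zero over viewing directions, as Eq. (1) requires.

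For known mass, distance and inclination $\theta_o\ne0,\pi$, eliminating $C$ gives the spin to this order, independently of $\ell$:

$$a^2=\frac{9}{\sin^2\theta_o}\left[1-\frac{A}{27\pi}-\frac{(3\cos^2\theta_o-1)(1-D)}{\sin^2\theta_o}\right]. \tag{30}$$

The same observables then fix $C$. However, $C$ vanishes both at $\ell=0$ and as $\ell\to\infty$. At this order, even a perfect measurement of the silhouette does not determine a positive $\ell$ uniquely.

Higher-order images do determine it. For an edge-on observer, the width of the shadow along the equator is exactly $6\sqrt3\cos\beta$ by Eq. (15), which fixes $a$. The azimuth swept by an equatorial ray is exactly $\sqrt{1+\ell}$ times its Kerr value. The analogous rescaling of equatorial orbits was noted for the separable solution in Ref. [12].

In Kerr, successive equatorial images on one side approach the edge by an asymptotic factor $e^{-\gamma(a)}$ per revolution, with $\gamma(0)=2\pi$. Here that factor is $e^{-\gamma(a)/\sqrt{1+\ell}}$. The width and this factor therefore determine $a$ and $\ell$ uniquely for all $a\le\sqrt3/2$.

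## V. Constraints from the EHT Observation

The EHT results are expressed through the fractional deviation $\delta$ of the shadow diameter from its Schwarzschild value, at a given mass-to-distance ratio. Equation (28) gives

$$\delta=\sqrt{\frac{A}{27\pi}}-1=-\frac{a^2}{36}(1+\cos^2\theta_o)-\frac{a^2C}{2}(3\cos^2\theta_o-1)+O(a^4). \tag{31}$$

Table I evaluates this expression at $a=1/2$, using Eq. (27) and the inclinations adopted in Ref. [7].

**Table I.** Shadow deviation at $a=1/2$, to second order in spin. The shift columns bound the change from the Kerr value.

| Source | $\theta_o$ | Kerr $\delta$ | Shift, $\ell\ge0$ | Shift, $\ell>-1$ | Measured $\delta$ |
|---|---|---|---|---|---|
| M87\* | $17^\circ$ | $-0.013$ | $0.002$ | $0.073$ | $-0.01\pm0.17$ [19] |
| Sgr A\* | $50^\circ$ | $-0.010$ | $0.0003$ | $0.010$ | $-0.04^{+0.09}_{-0.10}$ (Keck), $-0.08\pm0.09$ (VLTI) [20] |

*M87\*.* For $a\le1/2$, every $\ell>-1$ gives a value of $\delta$ inside the $1\sigma$ interval at this order. Over the whole range $\ell\ge-0.2$, the diameter differs from Kerr by less than $0.1\,\mu$as.

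*Sgr A\*.* The same conclusion holds for both mass calibrations. For $\ell\ge-0.2$ the diameter differs from Kerr by less than $0.02\,\mu$as.

The contrast with Ref. [7] has a simple origin. The metric used there has $g_{tt}\to-1/(1+\ell)$ at infinity, so its conserved ratio $\xi$ is $\sqrt{1+\ell}$ times the impact parameter that a distant observer measures. This accounts for its static shadow area $27\pi(1+\ell)$. Equations (1) and (2) show that, in the exact solution, rotation does not produce such a growth in the mean area. Observables sensitive to the swept angle, such as the precession of the star S2 [21], do constrain $\ell$.

## VI. Conclusion

We have determined how Lorentz-symmetry breaking changes the shadow of an exact rotating bumblebee black hole. For $|a|\le M/2$, the mean area stays within an explicit $O(a^4)$ window around its Kerr value for every admissible $\ell$. At a given inclination the leading change is $O(a^2)$, with a coefficient that is known exactly and is bounded in $\ell$. At this order, shadow size gives no counterpart to the intervals for $\ell$ inferred from the Newman–Janis metric. The spacing of higher-order images does carry this information.

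These results concern the vacuum sector with a closed spacelike field that has no $t$ or $\phi$ component. The upper bound (2) covers $|a|\le\sqrt3M/2$, and the two-sided bound (1) covers $|a|\le M/2$. The fixed-inclination formulas, and hence Table I, are expansions in spin at fixed $\ell$, for which we have not given an explicit remainder. Faster rotation and other sectors of the theory remain to be treated.
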